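# A short proof that Rockafellar's sum theorem fails in every nonreflexive Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang recently disproved Rockafellar's sum conjecture, and Boţ simplified his example on $c_0$. We give a different explicit example with a shorter proof. Its monotonicity follows from one telescoping inequality, and its maximality from Minty's perturbation argument. The same proof works in every nonreflexive Banach space, with a positive rank-one second operator. Hence the sum theorem characterizes reflexivity.

## 1. Introduction

Let $X$ be a real Banach space. A pair $(y,q)\in X\times X^*$ is *monotonically related* to an operator $A:X\rightrightarrows X^*$ if $\langle x-y,p-q\rangle\ge0$ for all $(x,p)\in\operatorname{gra}A$. The operator is *monotone* if every point of its graph is monotonically related to it. It is *maximally monotone* if, in addition, no other point is.

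Rockafellar [7] proved the following sum theorem: if $X$ is reflexive, $A$ and $B$ are maximally monotone, and
$$\operatorname{dom}A\cap\operatorname{int}\operatorname{dom}B\neq\varnothing, \tag{CQ}$$
then $A+B$ is maximally monotone. The sum conjecture asserted that reflexivity is unnecessary.

### Previous results

Yang [10] disproved the conjecture on $c_0$, with $B$ a positive rank-one operator. His example couples infinitely many triangular blocks, of the kind used by Bueno and Svaiter [2], along a Lipschitz curve in a Hilbert space. Separate transfer arguments give counterexamples on $\ell^1$ and on every space with a subspace or quotient isomorphic to $c_0$ or $\ell^1$. He deduced that the sum theorem characterizes reflexivity among Banach lattices and among spaces with an unconditional basis.

The simplest previous proof that I know is due to Boţ [1]. It keeps Yang's block mechanism on $c_0(\mathbb N_0\times\mathbb N)$, simplifies the coupling, and takes $B$ to be a normal cone. Boţ emphasizes that the closure of the domain of $A$ is not convex.

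### The result

**Theorem 1.** *Let $X$ be any nonreflexive real Banach space, let $g\in X^*\setminus\{0\}$, and let $0<\varepsilon<1$. Put $Px=\langle x,g\rangle g$. There is a maximally monotone operator $A:X\rightrightarrows X^*$ with the following properties.*

**(a)** *Every $(x,p)\in\operatorname{gra}A$ satisfies $|\langle x,g\rangle|>1$ and $\langle x,p\rangle\ge-\varepsilon$.*

**(b)** *The closure of $\operatorname{dom}A$ is not convex.*

**(c)** *For every $\lambda>0$, the operator $B=\lambda P$ is maximally monotone and (CQ) holds, but $A+B$ is not maximally monotone. The point $(0,0)$ is monotonically related to $A+P$ and is not in its graph.*

On the graph of $A$, part (a) gives
$$\|x\|>1/\|g\|,\qquad \langle x,p\rangle\ge-\varepsilon\|g\|\,\|x\|,\qquad \langle x,p+Px\rangle>1-\varepsilon .$$
With $\|g\|=2$ and $\varepsilon=\pi^2/96$, we recover every conclusion of Yang's two examples on $c_0$ and $\ell^1$, including the constants. Theorem 1 also covers every space reached by his transfer arguments.

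### What is new

*The proof is simpler.* The proofs in [1, 10] use infinitely many blocks. They first show that a monotonically related point satisfies the linear block equations. They then reduce to an inequality for its sequence of block sums, and treat separately the points inside and outside the gap in the domain.

Here there is a single sequence of coordinates. The defining conditions of the operator are read off directly from a test inequality, (5) below. No block decomposition, auxiliary Hilbert space, separate maximality argument for the gap, or transfer theorem is needed. Section 2 is by itself a complete disproof of the conjecture.

*The result is stronger.* To my knowledge, the case of an arbitrary nonreflexive space is new. It includes James's space, which has a separable bidual and therefore has no subspace or quotient isomorphic to $c_0$ or $\ell^1$.

Some ideas are borrowed. The plan of combining the two bounds in (a) with a rank-one perturbation is Yang's, as is the use of one positive scalar direction to absorb a negative quadratic term. The scalar condition (2) is the coupling used by Boţ. The perturbation argument goes back to Minty [5], and the coordinates in Section 3 to Pták [6] and James [3].

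Yang obtains his examples from an abstract criterion [10, Theorem 1]. We do not use it, but the appendix gives it a short proof as well. We do not revisit his further results on particular families of operators.

## 2. The counterexample

**On a first reading, take $X=Y=c_0$ and $X^*=\ell^1$, with the usual unit vectors indexed from $0$.**

In general, let $e_n\in X$ and $e_n^*\in X^*$, $n\ge0$, be a biorthogonal system, and let $Y$ be the closed linear span of the $e_n$. Write
$$x_n=\langle x,e_n^*\rangle,\qquad p_n=\langle e_n,p\rangle,\qquad K=\{p\in X^*: p_n\ge0\text{ for all }n\ge1\}.$$
We assume two facts, both evident for $c_0$.

- **(C1)** If $x\in Y$, then $x_n\to0$.
- **(C2)** If $p\in K$, then $\sum_n |p_n|<\infty$, and $\langle x,p\rangle=\sum_{n\ge0}x_np_n$ for all $x\in Y$.

In this section we prove Theorem 1 for $g=e_0^*$ under these assumptions.

### The operator

Write $v_+=\max\{v,0\}$. For $s\in\mathbb R$ and $u\ge0$, put
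$$\rho(s,u)=\sum_{j\ge1}j^{-6}\,\bigl(j-j^2|s|-u\bigr)_+ .$$
The $j$th term is at most $j^{-5}$, so $\rho$ is continuous. It is nonincreasing in $u$. The $j$th term can be positive only if $j|s|<1$ and $u<j$, and for $s=0$ it is positive whenever $u<j$. Thus
$$\rho(0,u)>0\ \text{ for all }u\ge 0,\qquad \rho(s,u)=0\ \text{ if }|s|\ge1\text{ or }|s|u\ge1. \tag{1}$$

For $p\in K$ and $n\ge1$, let
$$R_n(p)=\rho(p_0,\;p_1+\dots+p_n).$$
Let $\operatorname{Sgn}s=\{\operatorname{sgn}s\}$ for $s\ne0$, and let $\operatorname{Sgn}0=[-1,1]$. Define $T:X\rightrightarrows X^*$ by declaring that $p\in Tx$ if and only if $x\in Y$, $p\in K$, and
$$x_0\in p_0+\operatorname{Sgn}p_0, \tag{2}$$
$$x_n\le-R_n(p),\ \text{ with equality if }p_n>0\qquad(n\ge1). \tag{3}$$

Graph points are easy to produce. Suppose that $p\in K$, $p_0\neq0$, and $p_N\ge1/|p_0|$ for some $N\ge1$. Then (1) gives $R_n(p)=0$ for $n\ge N$, so
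$$p\in Tx\quad\text{for}\quad x=(p_0+\operatorname{sgn}p_0)\,e_0-\sum_{1\le n<N}R_n(p)\,e_n. \tag{4}$$

The idea is as follows. When $p_0=0$, no solution of (3) tends to zero, and this leaves a gap in the domain. When $p_0\ne0$, a mass $1/|p_0|$ at a distant coordinate $N$ cuts the solution off, as in (4). A fixed vector of $Y$ cannot detect this mass as $N\to\infty$, and this gives maximality.

### Step 1. $T$ is monotone

We first show that, for $p,q\in K$,
$$\sum_{n\ge1}\bigl(R_n(p)-R_n(q)\bigr)(p_n-q_n)\le(p_0-q_0)^2. \tag{$*$}$$
Fix $j$. For $n\ge0$, let
$$\alpha_n=\Bigl(j-j^2|p_0|-\sum_{1\le k\le n}p_k\Bigr)_+ .$$
Define $\beta_n$ in the same way from $q$, and put $d_n=\alpha_n-\beta_n$. For $n\ge1$ we have $p_n,q_n\ge0$, so $\alpha_n=(\alpha_{n-1}-p_n)_+$ and $\beta_n=(\beta_{n-1}-q_n)_+$. The elementary inequality $(u_+-v_+)^2\le(u_+-v_+)(u-v)$ therefore gives
$$d_n(p_n-q_n)\le d_nd_{n-1}-d_n^2\le\tfrac12\bigl(d_{n-1}^2-d_n^2\bigr).$$
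Telescoping, we obtain
$$\sum_{n\ge1}d_n(p_n-q_n)\le\tfrac12d_0^2\le\tfrac12j^4(p_0-q_0)^2 .$$
Multiply by $j^{-6}$ and sum over $j$. The double series converges absolutely, by (C2) and $|d_n|\le j$. Since $\sum j^{-2}<2$, this proves $(*)$.

Now let $p\in Tx$ and $q\in Ty$. Since $\operatorname{Sgn}$ is monotone, (2) gives
$$(x_0-y_0)(p_0-q_0)\ge(p_0-q_0)^2.$$
For $n\ge1$, condition (3) gives $(x_n+R_n(p))(p_n-q_n)\ge0$ and $(y_n+R_n(q))(q_n-p_n)\ge0$. Adding these,
$$(x_n-y_n)(p_n-q_n)\ge-\bigl(R_n(p)-R_n(q)\bigr)(p_n-q_n).$$
Summing over all coordinates and using (C2) and $(*)$, we get $\langle x-y,p-q\rangle\ge0$.

### Step 2. $T$ is maximally monotone

Let $(y,q)\in X\times X^*$ be monotonically related to $T$, and fix $m\ge1$.

By (1), the pair $(2e_0-\tau e_m,\ e_0^*+h)$ lies in $\operatorname{gra}T$ for all $\tau\ge0$ and $h\in Y^\perp$. Hence
$$\langle 2e_0-y,\ e_0^*-q\rangle+\tau q_m-\langle y,h\rangle\ge0 .$$
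This forces $q_m\ge0$, and $\langle y,h\rangle=0$ for all $h\in Y^\perp$. Thus $y\in Y$ and, since $m$ is arbitrary, $q\in K$.

Next, for $s\ne0$, $\delta\ge-q_m$ and $N>m$, apply (4) to
$$p=q+(s-q_0)e_0^*+\delta e_m^*+|s|^{-1}e_N^* .$$
With $u=q_1+\dots+q_m$, the inequality $\langle x-y,p-q\rangle\ge0$ reads
$$(s+\operatorname{sgn}s-y_0)(s-q_0)-\delta\bigl(y_m+\rho(s,u+\delta)\bigr)-|s|^{-1}y_N\ge0.$$
Let $N\to\infty$. By (C1),
$$(s+\operatorname{sgn}s-y_0)(s-q_0)\ \ge\ \delta\bigl(y_m+\rho(s,u+\delta)\bigr). \tag{5}$$

Both defining conditions follow from (5).

- Take $\delta=0$, and let $s\downarrow q_0$ and $s\uparrow q_0$ through nonzero values. After division by $s-q_0$, this gives $y_0\in q_0+\operatorname{Sgn}q_0$, which is (2).
- Keep $\delta$ fixed and let $s\to q_0$. The left side tends to $0$, so $\delta\bigl(y_m+\rho(q_0,u+\delta)\bigr)\le0$. Dividing by $\delta$ and letting $\delta\downarrow0$ gives $y_m\le-R_m(q)$. If $q_m>0$, we may also let $\delta\uparrow0$, which gives equality. This is (3).

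Hence $q\in Ty$.

### Step 3. The domain has a gap

Let $p\in Tx$ and $\sigma=\sum_{n\ge1}p_n$, which is finite by (C2). By (3), we have $x_n\le-\rho(p_0,\sigma)$ for all $n\ge1$. Since $x_n\to0$, it follows that $\rho(p_0,\sigma)=0$. By (1), $p_0\ne0$, and then (2) gives
$$|x_0|>1\qquad\text{for every }x\in\operatorname{dom}T. \tag{6}$$

### Step 4. The sum is not maximally monotone

Let $s>0$. By (4) with $N=1$, both points
$$\bigl(\pm(1+s)e_0,\ \pm se_0^*+s^{-1}e_1^*\bigr)$$
lie in $\operatorname{gra}T$. Averaging their monotonicity inequalities against any $(x,p)\in\operatorname{gra}T$ gives
$$\langle x,\ p-s^{-1}e_1^*\rangle\ge-s(1+s). \tag{7}$$

Given $\lambda>0$, choose $s>0$ with $s(1+s)\le\lambda$. By (6) and (7),
$$\langle x,\ p+\lambda Px-s^{-1}e_1^*\rangle\ge\lambda x_0^2-s(1+s)>0\qquad\text{on }\operatorname{gra}T.$$
So $(0,s^{-1}e_1^*)$ is monotonically related to $T+\lambda P$. It is not in the graph of this sum, since $0\notin\operatorname{dom}T$. Thus $T+\lambda P$ is not maximally monotone.

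The operator $\lambda P$ is monotone and everywhere defined, so (CQ) holds. It is also maximal. Indeed, if $(z,z^*)$ is monotonically related to it, then $\langle v,\lambda P(z+tv)-z^*\rangle\ge0$ for all $v\in X$ and $t>0$. Letting $t\downarrow0$ gives $z^*=\lambda Pz$.

Finally, choose $s>0$ with $s(1+s)\le\varepsilon$, and set
$$Ax=Tx-s^{-1}e_1^*.$$
This translation preserves the domain, maximality, and nonmaximality of the sums. Part (a) is (6) and (7). Part (b) holds because $\pm2e_0\in\operatorname{dom}A$, while $0\notin\overline{\operatorname{dom}A}$ by (6). The last assertion of (c) follows from (a) and $\varepsilon<1$. This proves Theorem 1 under (C1) and (C2), and in particular disproves the conjecture on $c_0$. ∎

## 3. Coordinates in a nonreflexive space

The following form of a classical fact [3, 6] completes the proof of Theorem 1. We include its proof.

**Lemma 2.** *If $X$ is nonreflexive and $g\in X^*\setminus\{0\}$, then there is a biorthogonal system with $e_0^*=g$ that satisfies (C1) and (C2).*

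*Proof.* We use Helly's lemma [4, §1.9]: given a Banach space $W$, an element $w^{**}\in W^{**}$ and finitely many functionals in $W^*$, some $w\in W$ with $\|w\|\le\|w^{**}\|+1$ agrees with $w^{**}$ on those functionals.

The hyperplane $Z=\ker g$ is nonreflexive. Choose $\xi\in Z^{**}\setminus Z$. By the Hahn–Banach theorem, choose $\Phi\in Z^{***}$ with $\Phi|_Z=0$ and $\Phi(\xi)=1$. For $n=1,2,\dots$, apply Helly's lemma twice:

- apply it to $\Phi$, obtaining $f_n\in Z^*$ with $\xi(f_n)=1$ and $f_n(z_k)=0$ for $1\le k<n$;
- apply it to $\xi$, obtaining $z_n\in Z$ with $f_m(z_n)=1$ for $1\le m\le n$.

Both sequences are bounded, and $f_m(z_n)$ equals $1$ for $m\le n$ and $0$ for $m>n$.

Choose $e_0$ with $\langle e_0,g\rangle=1$. Put $e_0^*=g$, $z_0=0$, and
$$e_n=z_n-z_{n-1},\qquad \langle x,e_n^*\rangle=f_n\bigl(x-\langle x,g\rangle e_0\bigr)\qquad(n\ge1).$$
This system is biorthogonal, and $(e_n^*)$ is bounded. Condition (C1) holds on the span of the $e_n$, and so it holds on its closure $Y$.

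If $p\in K$, the sums $p_1+\dots+p_n=\langle z_n,p\rangle$ are bounded, so $\sum|p_n|<\infty$. The series $\sum p_ne_n^*$ then converges in norm. It agrees with $p$ on every $e_n$, hence on $Y$. This is (C2). ∎

The coordinates on $\ell^1(\mathbb N_0)$ are explicit. Take $g(x)=x(0)$, let $z_n$ be the $n$th unit vector for $n\ge1$, and let $f_n(x)=\sum_{k\ge n}x(k)$.

**Corollary 3.** *For a real Banach space $X$, the following are equivalent.*

1. *$X$ is reflexive.*
2. *$A+B$ is maximally monotone whenever $A$ and $B$ are maximally monotone and satisfy (CQ).*
3. *$A+\langle\cdot,g\rangle g$ is maximally monotone for every maximally monotone $A$ and every $g\in X^*$.*
4. *The domain of every maximally monotone operator on $X$ has convex closure.*

*Proof.* The implication 1⇒2 is Rockafellar's theorem [7], and 2⇒3 is immediate.

For 2⇒4, recall that the normal cone operator $N_C$ of a nonempty closed convex set is maximally monotone [8]. By [9, Theorems 44.1 and 44.2], if $A$ is maximally monotone and $A+N_C$ is maximally monotone for every closed convex $C$ whose interior meets $\operatorname{dom}A$, then $\overline{\operatorname{dom}A}$ is convex.

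Theorem 1 gives 3⇒1 and 4⇒1. ∎

## Appendix. Yang's abstract criterion

Nothing above depends on this appendix. We prove [10, Theorem 1], following Yang's first reduction and replacing his case analysis by the observation that one function is affine on $[-1,1]$.

Let $H=\mathbb R\oplus H_0$ be a Hilbert direct sum. Let $E:X^*\to X$ and $M:X^*\to H$ be bounded linear maps, and let $g\in X^*\setminus\{0\}$. Put
$$h=Eg,\qquad r(a)=\langle h,a\rangle,\qquad La=r(a)h-Ea,\qquad Px=\langle x,g\rangle g.$$
Let $\omega:[0,\infty)\to H_0$ be $1$-Lipschitz, with $\|\omega(s)\|^2\le S:=\|\omega(0)\|^2<1$ for all $s$. Define
$$F(t)=\begin{cases}(t,\omega(0)),&|t|\le1,\\ (\operatorname{sgn}t,\ \omega(|t|-1)),&|t|\ge1.\end{cases}$$
Yang's hypotheses are:

- $Mg=0$, and $\langle Ea,b\rangle+\langle Eb,a\rangle=2(Ma,Mb)_H$ for all $a,b\in X^*$;
- the annihilator in $X$ of $\ker M\cap\ker r$ is $\mathbb Rh$;
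- whenever $|t|>1$, some $a\in X^*$ satisfies $r(a)=t$ and $Ma=F(t)$.

Let $\widehat G=\{(La,a):Ma=F(r(a))\}$, and let $G$ be the subset on which $|r(a)|>1$. We identify operators with their graphs.

**Proposition 4 (Yang).**

**(i)** *The set of points monotonically related to $G$ is $\widehat G$, and $\widehat G$ is the unique maximally monotone extension of $G$.*

**(ii)** *$G$ is maximally monotone if and only if no $a\in X^*$ satisfies $|r(a)|\le1$ and $Ma=(r(a),\omega(0))$.*

**(iii)** *Every $(x,a)\in G$ satisfies $x\ne0$ and $\langle x,a\rangle\ge-S\|g\|\,\|x\|$. The point $(0,0)$ is monotonically related to $G+P$ and is not in its graph. Under the condition in (ii), $G$ and $P$ therefore form a counterexample satisfying (CQ).*

*Proof.* We have $\langle Lb,b\rangle=r(b)^2-\|Mb\|^2$ for all $b$. The map $F$ is $1$-Lipschitz on each of $(-\infty,-1]$, $[-1,1]$ and $[1,\infty)$, hence on $\mathbb R$. So $\widehat G$ is monotone, and its points are monotonically related to $G$.

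Conversely, let $(x,p)$ be monotonically related to $G$, and write $x=Lp+v$. For $(La,a)\in G$ and $t=r(a)$,
$$0\le\langle v,p-a\rangle+(r(p)-t)^2-\|Mp-F(t)\|^2 .$$
We may add any element of $\ker M\cap\ker r$ to $a$, so $v$ annihilates this subspace. Thus $v=2\nu h$ for some $\nu\in\mathbb R$, and
$$\varphi(t):=2\nu(r(p)-t)+(r(p)-t)^2-\|Mp-F(t)\|^2\ge0\qquad(|t|>1).$$
The function $\varphi$ is continuous. It is affine on $[-1,1]$, because the $t^2$ terms cancel there. Hence $\varphi\ge0$ on all of $\mathbb R$. At $t=r(p)+\nu$ this says
$$-\nu^2-\|Mp-F(r(p)+\nu)\|^2\ge0 .$$
So $\nu=0$ and $(x,p)\in\widehat G$. The monotone set $\widehat G$ therefore contains every monotone extension of $G$. This proves (i), and (ii) is the statement that $G=\widehat G$.

For (iii), the bilinear identity with $b=g$ gives $\langle Ea,g\rangle=-r(a)$. Taking $a=g$ gives $r(g)=0$, so $\langle La,g\rangle=r(a)$. Every $(x,a)\in G$ thus satisfies
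$$|\langle x,g\rangle|>1,\qquad \langle x,a\rangle=r(a)^2-1-\|\omega(|r(a)|-1)\|^2>-S .$$
These bounds give $\|g\|\,\|x\|>1$ and $\langle x,a+Px\rangle>1-S>0$. Since $G\neq\varnothing$, and $P$ is everywhere defined and maximally monotone by Step 4, part (iii) follows. ∎
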